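\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Larc and Causality: Which State Collapse Theories Can Leave the Vacuum Alone?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson's larc theory ties state reduction to annihilation and creation operators, and is claimed to localise macroscopic bodies while respecting relativity and conserving energy. This paper determines how much of that a reduction theory can achieve in local quantum field theory. I assume that the averaged evolution over one interval of time is completely positive and cannot signal beyond some finite distance. It need not be Markovian or covariant, and it may involve auxiliary fields of any kind. Three theorems are proved. If the vacuum is stable, every reduction operator is a lowering operator: it can remove four-momentum lying in the forward cone, and can add none. If mean energy is conserved, the evolution is a randomly chosen global symmetry, and illumination cannot amplify the reduction. In a massive, asymptotically complete theory whose particles scatter, stability of the vacuum alone forces this conclusion, apart from a state-independent probability that everything is annihilated at once. For such theories this closes the routes, through memory and through nonstandard fields, that Myrvold's no-go theorem leaves open. An exactly soluble larc theory for free light, which is causal and localises by the Born rule, shows that the extra hypotheses of the last two theorems are needed.
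\end{abstract}

\section{The Measurement Problem}

Hamiltonian evolution leaves the pointer of an instrument in a superposition of positions. A reduction theory adds a stochastic law that selects one of them. The law must say what triggers a reduction, in what basis it occurs, and why large bodies are affected so much more than small ones. Ghirardi, Rimini and Weber (GRW) \cite{grw} gave such a law, but it is nonrelativistic and it heats everything it acts on.

Simpson \cite{simpson} proposed that the trigger is a `larc', a cluster of lowering, annihilation, raising and creation operators such as describes the absorption of a photon. A body is then localised through the light it reflects. He argued that this theory is relativistic and conserves energy. He gave no law of evolution from which those claims could be checked, so it is natural to ask whether any law has these properties.

There are partial answers. Banks, Susskind and Peskin \cite{bsp} argued from Markovian master equations that loss of purity conflicts with either locality or conservation of energy and momentum. The scope of their argument has been disputed ever since \cite{uw,or,nikolic}. Donadi, Ferialdi and Bassi \cite{dfb} showed that a translation-covariant law which localises a nonrelativistic particle must disturb its momentum. Simpson's localisation is relative to other bodies, and so need not disturb the total momentum.

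The closest result is Myrvold's \cite{myrvold}. He argues that a Lorentz-invariant theory must have a stable vacuum, since an invariant rate of excitation is either zero or infinite. He then shows that a Markovian theory with a stable vacuum, evolving locally between arbitrary spacelike surfaces, is deterministic unless it contains nonstandard fields that violate the spectrum condition, as those of Bedingham \cite{bedingham} and Pearle \cite{pearle15} do. This leaves two ways forward, memory and nonstandard fields, and recent work treats the construction of a relativistic collapse theory for fields as open \cite{mucino,piccione}.

I will allow both memory and nonstandard fields, and classify the evolutions that result.

\section{Outline of the Theory}

The starting point is an ordinary field theory in $d\ge1$ space dimensions, with $\hbar=c=1$. On a separable Hilbert space $\cH$ there is a continuous translation group $U(x)=e^{i(Hx^0-\mathbf P\cdot\x)}$. It has \emph{positive energy}: the spectrum of $P=(H,\mathbf P)$ lies in the closed forward cone $\overline V_+$. The vacuum $\Omega$ is its only invariant vector, up to a factor. Write $\alpha_x(A)=U(x)AU(x)^*$ and $\omega(A)=\ip{\Omega}{A\Omega}$.

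Each open set $X$ of space carries a von Neumann algebra $\cA(X)$, the observables in its causal completion. The algebras increase with $X$ and commute for disjoint sets. They obey
\begin{equation}
\alpha_x(\cA(X))\subset\cA(X^{|x^0|}+\x),
\label{prop}
\end{equation}
where $X^s$ is $X$ enlarged by a distance $s$. An operator is \emph{local} if it belongs to $\cA(X)$ for a bounded $X$. The local operators form an algebra $\fA$, and $\fA\Omega$ is dense in $\cH$.

Now add a reduction law, and let it act for a fixed time. Any auxiliary systems or noises start in a fixed state, uncorrelated with the field. Average over all outcomes and ignore the auxiliary systems. A nonlinear averaged evolution would permit signalling \cite{gisin}, so I make the usual assumption that the result is a \emph{channel}. That is, the final expectation of $B$, for initial state $\psi$, is $\ip{\psi}{\Phi(B)\psi}$, where $\Phi$ is a normal, unital, completely positive map on the bounded operators on $\cH$. An event $S$ in the record of reductions has probability $\Pr_\psi(S)=\ip{\psi}{\Phi_S(1)\psi}$, where $\Phi_S$ and $\Phi-\Phi_S$ are completely positive.

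Call $\Phi$ \emph{causal} if there is a finite $r>0$ such that
\begin{equation}
[A,\Phi(B)]=0\quad\text{for } A\in\cA(X),\ B\in\cA(Y),\ \operatorname{dist}(X,Y)\ge r .
\label{causal}
\end{equation}
This says that a unitary operation in $X$ at the start cannot alter the statistics in $Y$ at the end. Relativity requires (\ref{causal}) with $r$ equal to the elapsed time, but any finite $r$ will do. The vacuum is \emph{stable} if $\omega\circ\Phi=\omega$.

Every channel has a minimal Stinespring form
\begin{equation}
\Phi(B)=V^*(B\otimes1)V,
\end{equation}
where $V:\cH\to\cH\otimes\cK$ is an isometry, $\cK$ is separable, and the vectors $(B\otimes1)V\psi$ span a dense subspace. Also $\Phi_S(B)=V^*(B\otimes F_S)V$ with $0\le F_S\le1$ \cite[Theorem 1.4.2]{arveson}. Thus $\cK$ holds everything that the reductions can register.

\medskip\noindent\textbf{Theorem 1 (Lowering).} \emph{Let $\Phi$ be causal with a stable vacuum. Then $\Phi$ commutes with all translations $\alpha_x$, and $\cK$ carries a translation group $U_\cK$ of positive energy such that}
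\begin{equation}
VU(x)=\bigl(U(x)\otimes U_\cK(x)\bigr)V .
\label{inter}
\end{equation}

Write $Q$ for the four-momentum of $U_\cK$. By (\ref{inter}), the initial four-momentum has the distribution of $p+q$, where $p$ is the final four-momentum and $q\in\overline V_+$. So every reduction (Kraus) operator takes states with four-momentum in a compact set $\Sigma$ to states with four-momentum in $\Sigma-\overline V_+$. Simpson postulated a connection between reduction and lowering operators. Here one is derived.

For bounded $X$, let $Y_X$ be the set of points farther than $r$ from $X$. Call $\Phi$ a \emph{random symmetry} if
\begin{equation}
\Phi(B)=\int T_\lambda^*BT_\lambda\,d\mu(\lambda),
\label{random}
\end{equation}
where $\mu$ is a probability measure and the $T_\lambda$ are isometries that fix $\Omega$, commute with all translations, and act locally. The last condition means that for each $A\in\cA(X)$ and almost all $\lambda$ we have $T_\lambda A=A_\lambda T_\lambda$, with $A_\lambda$ commuting with $\cA(Y_X)$. Examples are a random internal rotation, or a random bounded displacement, of the whole universe.

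\medskip\noindent\textbf{Theorem 2 (Conservation).} \emph{Let $\Phi$ be causal, and let it conserve the mean energy of every state of bounded energy. Then $\Phi$ is a random symmetry. For any record of reductions:}

\emph{(a) $\Pr_{U(x)\psi}=\Pr_\psi$ for all $\psi$ and $x$.}

\emph{(b) Let local unitaries $A$ and $C$ prepare a body and an apparatus, and put $\psi_\x=\alpha_\x(A)C\Omega$. Then}
\begin{equation}
\sup_S\,\bigl|\Pr\nolimits_{\psi_{\x_1}}(S)-\Pr\nolimits_{\psi_{\x_2}}(S)\bigr|\longrightarrow0
\quad\text{\emph{as }}|\x_1|,|\x_2|\to\infty,
\label{noloc}
\end{equation}
\emph{however far apart $\x_1$ and $\x_2$ are.}

\medskip
The third result concerns \emph{interacting massive theories}, by which I mean those with the following properties.

(I1) $U$ extends to a continuous unitary representation of the connected Poincar\'e group. The mass spectrum is $\{0,m_1,\dots,m_s\}\cup[2m_1,\infty)$, with $0<m_1<\dots<m_s<2m_1$. Let $\cH_1$ be the one-particle space, belonging to the masses $m_j$.

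(I2) The Haag--Ruelle states $\psi_1\times_\ex\dots\times_\ex\psi_n$, $n\ge0$, span $\cH$, both for $\ex=\mathrm{in}$ and for $\ex=\mathrm{out}$.

(I3) Any two nonzero closed translation-invariant subspaces of $\cH_1$ contain vectors $\chi$ and $\varphi$, respectively, with $\chi\times_{\rm in}\varphi\ne\chi\times_{\rm out}\varphi$.

For one spinless species, (I3) excludes only the existence of two sets of momenta, of positive measure, between which there is no scattering at all. A rigorous example is the model in $d=1$ with two-particle $S$-matrix $-1$ \cite{lechner}.

\medskip\noindent\textbf{Theorem 3 (Interaction).} \emph{In an interacting massive theory, every causal channel with a stable vacuum has the form}
\begin{equation}
\Phi(B)=\theta\,\omega(B)1+(1-\theta)\,\Phi_1(B),
\label{class}
\end{equation}
\emph{where $0\le\theta\le1$ and $\Phi_1$ is a random symmetry.}

\medskip
The first term replaces the entire state, whatever its size, by the vacuum. If that is excluded, Theorem 2 applies.

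\section{Localisation of Macroscopic Bodies}

Before the proofs, it helps to see a case in which localisation succeeds. Take the free electromagnetic field, and a heavy body with two orthogonal position states. As in Simpson's thought experiment, the body has just scattered a pulse of $n$ photons:
\begin{equation}
a_1|x_1\rangle\otimes\phi_1^{\otimes n}+a_2|x_2\rangle\otimes\phi_2^{\otimes n}.
\label{cat}
\end{equation}
From now on the body is a spectator. The normalised one-photon states $\phi_l$ are transverse functions in $L^2(\mathbb R^3;\mathbb C^3)$. Let $\hat a_i(\x)$ be the corresponding annihilation operators, so that the photon number is $N=\sum_i\int\hat a_i^\dagger(\x)\hat a_i(\x)\,d\x$. The three elements of a larc theory can be specified as follows.

(1) Trigger. Each photon has a probability $\gamma$ per unit time of causing a reduction. This is Simpson's $P_t$.

(2) Basis choice. A reduction registers one photon at a place $\x$ with a component $i$. Its rate density in the normalised state $\psi$ is $\gamma\|\hat a_i(\x)\psi\|^2$.

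(3) State reduction. The state becomes $\hat a_i(\x)\psi$. Between reductions it evolves by $e^{-iHt-\gamma Nt/2}$. It is normalised in both cases.

This is the photon-counting process of Srinivas and Davies \cite{sd}, taken as a fundamental law. Reduction acting on photons has been proposed by Pearle \cite{pearle16} and Kent \cite{kent}, and dissipative master equations for relativistic free fields appear in \cite{km}. Its role here is to mark the boundary of the theorems.

The law takes a coherent state of amplitude $g$, with certainty, to the coherent state of amplitude $e^{-\gamma t/2}e^{-iHt}g$. In particular the vacuum is stable. A bounded operator is determined by its coherent-state expectations, and those of the Weyl operator $W(f)$ are $\exp(-\|f\|^2/2+2i\operatorname{Im}\ip gf)$. Hence
\begin{equation}
\Phi(W(f))=e^{-(1-e^{-\gamma t})\|f\|^2/2}\;\alpha_t\bigl(W(e^{-\gamma t/2}f)\bigr).
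\end{equation}
The algebra $\cA(Y)$ is the weakly closed span of the $W(f)$ with $f$ in a real linear space. So $\Phi$ maps $\cA(Y)$ into $\alpha_t(\cA(Y))$, and no signal travels faster than light.

\section{Amplification By Correlation}

Let $R$ be the record up to time $t$, consisting of $k$ reductions $(t_j,\x_j,i_j)$ with $t_1<\dots<t_k$. Its probability density in branch $l$ of (\ref{cat}) is
\begin{equation}
p_l(R)=\frac{n!}{(n-k)!}\,e^{-\gamma(n-k)t}\prod_{j=1}^k\gamma e^{-\gamma t_j}|\phi_l(t_j;\x_j,i_j)|^2,
\end{equation}
where $\phi_l(s)$ evolves freely. The record has density $|a_1|^2p_1+|a_2|^2p_2$, and afterwards branch 1 has weight
\begin{equation}
w=\frac{|a_1|^2p_1}{|a_1|^2p_1+|a_2|^2p_2}.
\label{weight}
\end{equation}
The mean of $w$ is $|a_1|^2$. Put $\beta(s)=\sum_i\int|\phi_1(s;\x,i)\phi_2(s;\x,i)|\,d\x$. Summing $\sqrt{p_1p_2}$ over records with the binomial theorem gives
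\begin{equation}
\mathbb E\sqrt{w(1-w)}=|a_1a_2|\Bigl(1-\int_0^t\gamma e^{-\gamma s}\bigl(1-\beta(s)\bigr)\,ds\Bigr)^n .
\label{abc}
\end{equation}
If the two pulses differ enough that $\beta\le\beta_0<1$, this is at most
\[
|a_1a_2|\exp\bigl[-n(1-\beta_0)(1-e^{-\gamma t})\bigr].
\]
Since $\min(w,1-w)\le\sqrt{w(1-w)}$, the same quantity bounds the mean weight of the smaller branch, and also the difference between $\Pr(w>1/2)$ and $|a_1|^2$. For $\gamma t\ll1$ the body is therefore localised at a rate of at least about $n\gamma(1-\beta_0)$, with the Born probabilities.

This is the amplification that Simpson took over from GRW, in an exactly causal theory. But the photons that are registered are destroyed, so energy is lost, and the light has been treated as free. The next three sections show that neither feature is accidental.

\section{Model-independent lowering}

The proof of Theorem 1 uses two standard facts.

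The first is the Reeh--Schlieder argument \cite{arakibook}. For a translation group of positive energy, a matrix element $\ip\eta{U(x)\xi}$ that vanishes on a nonempty open set of $x$ vanishes everywhere. Any local operator can be moved into a given half-space by an open set of translations. So the local operators in a half-space generate a dense subspace from $\Omega$, and an operator commuting with them is determined by its action on $\Omega$.

The second is Borchers' theorem \cite{borchers92}. Let $\Omega$ be cyclic and separating for a von Neumann algebra $M$, with modular operator $\Delta$. Thus $M\Omega$ is a core for $\Delta^{1/2}$, and $\|\Delta^{1/2}B\Omega\|=\|B^*\Omega\|$ for $B\in M$. Let $L\ge0$ and $L\Omega=0$, and suppose, for one choice of sign, that $e^{\pm isL}Me^{\mp isL}\subset M$ for all $s\ge0$. Then $\Delta^{it}L\Delta^{-it}=e^{\mp2\pi t}L$.

Fix a spatial unit vector $\n$, and put $P_\pm=H\pm\mathbf P\cdot\n\ge0$. The proof has three steps.

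\medskip
(1) Covariance. Since the pure state $\Omega$ is preserved, $V\Omega=\Omega\otimes\xi_0$ for a unit vector $\xi_0$. The contraction $R\psi=V^*(\psi\otimes\xi_0)$ satisfies
\begin{equation}
RB\Omega=\Phi(B)\Omega .
\label{R}
\end{equation}
I will show that $R$ commutes with the translations. The idea is that a boost about a very distant point looks like a translation.

Let $M=\cA(\{\x\cdot\n>0\})$, and let $\hat M$ be the commutant of $\cA(\{\x\cdot\n<-r\})$. The vacuum is cyclic and separating for both. By (\ref{prop}), both are mapped into themselves by $e^{isP_-}=U(s,s\n)$ and by $e^{-isP_+}=U(-s,s\n)$ for $s\ge0$. Their modular operators $\Delta$ and $\hat\Delta$ therefore both obey
\begin{equation}
\Delta^{it}P_\pm\Delta^{-it}=e^{\pm2\pi t}P_\pm .
\label{boost}
\end{equation}

Put $U_a=\exp[ia(P_-+\kappa P_+)/2]$. This is a translation in space for $\kappa=-1$, and in time for $\kappa=+1$. A subscript $a$ on $M$, $\hat M$, $\Delta$ or $\hat\Delta$ denotes conjugation by $U_a$. Suppose that
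\begin{equation}
\Phi(M_a)\subset\hat M_a\quad\text{for all real }a.
\label{incl}
\end{equation}
For $\kappa=-1$ this follows from (\ref{causal}). For $B\in M_a$ we then have
\begin{equation}
\|\hat\Delta_a^{1/2}RB\Omega\|=\|\Phi(B)^*\Omega\|=\|RB^*\Omega\|\le\|B^*\Omega\|=\|\Delta_a^{1/2}B\Omega\| .
\label{petz}
\end{equation}
This inequality, familiar from the monotonicity of relative entropy \cite{petz}, extends to the domain of $\Delta_a^{1/2}$.

Define $G_a=(\log\Delta_a)/(2\pi|a|)$, and $\hat G_a$ likewise. Let $f$ and $g$ be continuous functions of compact support, bounded by one, with $f$ supported in $[c+\delta,\infty)$ and $g$ in $(-\infty,c]$, where $\delta>0$. Then (\ref{petz}) gives
\begin{equation}
\|f(\hat G_a)\,R\,g(G_a)\|\le e^{-\pi|a|(c+\delta)}e^{\pi|a|c}=e^{-\pi|a|\delta}.
\label{gap}
\end{equation}
On the other hand, (\ref{boost}) gives
\begin{equation}
e^{isG_a}=\exp\Bigl(\frac{ia}2\bigl[(1-e^{-s/|a|})P_-+\kappa(1-e^{s/|a|})P_+\bigr]\Bigr)\,\Delta^{is/(2\pi|a|)} .
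\end{equation}
As $a\to\pm\infty$ this converges strongly to $e^{\pm isG}$, where $G=(P_--\kappa P_+)/2$. The same holds for $\hat G_a$. Strong convergence of unitary groups implies strong convergence of continuous, compactly supported functions of their generators. So (\ref{gap}) yields
\[
f(\pm G)\,R\,g(\pm G)=0 .
\]
Since $c$, $\delta$, $f$ and $g$ were arbitrary, one sign shows that $R$ preserves every spectral subspace $G\le c$, and the other that it preserves every subspace $G>c$. Thus $R$ commutes with $G$.

For $\kappa=-1$ we have $G=H$. By (\ref{R}), $\Phi(\alpha_t(B))$ and $\alpha_t(\Phi(B))$ then agree on $\Omega$. For local $B$ both commute with the algebra of a remote half-space, so they are equal. The algebra $\fA$ is irreducible (see the start of the next section), so by normality $\Phi$ commutes with time translations on all bounded operators.

This establishes (\ref{incl}) for $\kappa=+1$, where $G=-\mathbf P\cdot\n$. The same reasoning now shows that $\Phi$ commutes with translations along $\n$, which was arbitrary.

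\medskip
(2) The translation group on $\cK$. By covariance, the formula
\[
\tilde U(x)(B\otimes1)V\psi=(\alpha_x(B)\otimes1)VU(x)\psi
\]
preserves inner products. It defines a continuous unitary group, with $\tilde U(x)V=VU(x)$, that implements $\alpha_x$ on the operators $B\otimes1$. Hence $\tilde U=U\otimes U_\cK$, which is (\ref{inter}).

\medskip
(3) Positivity. Let $Q_-=Q^0-\mathbf Q\cdot\n$. Suppose $\xi$ is a unit vector in the spectral subspace $Q_-\le-\epsilon$, with $\epsilon>0$, and put $K=(1\otimes\langle\xi|)V$. By (\ref{inter}), the range of $V$ lies in the subspace $P_-+Q_-\ge0$. So the range of $K$ lies in the subspace $P_-\ge\epsilon$.

Take a local $A$, and a half-space $Y=\{\x\cdot\n>a\}$ at distance at least $r$ from it. For $B\in\cA(Y)$, causality and stability give
\begin{equation}
\|BKA\Omega\|^2\le\ip{A\Omega}{\Phi(B^*B)A\Omega}=\|A\,\Phi(B^*B)^{1/2}\Omega\|^2\le\|A\|^2\|B\Omega\|^2 .
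\end{equation}
So $B\Omega\mapsto BKA\Omega$ extends to a bounded operator $D$. It commutes with $\cA(Y)$, and $D\Omega=KA\Omega$.

For $\sigma\ge0$ the operator $e^{i\sigma P_-}Be^{-i\sigma P_-}$ is still in $\cA(Y)$, and so commutes with $D$. Therefore
\begin{equation}
\ip{B^*\Omega}{e^{-i\sigma P_-}D\Omega}=\ip{D^*\Omega}{e^{i\sigma P_-}B\Omega},\qquad\sigma\ge0 .
\end{equation}
The left side is bounded and analytic in the lower half-plane, and the right side in the upper. Together they define a bounded function $F$, analytic for $\operatorname{Re}\sigma>0$ and continuous up to the imaginary axis. Because $D\Omega$ has $P_-\ge\epsilon$, we have $|F(-iy)|\le\text{const}\cdot e^{-\epsilon y}$ for $y>0$. Hence
\[
\int\frac{\log|F(iy)|}{1+y^2}\,dy=-\infty .
\]
A bounded analytic function on a half-plane with this property is zero \cite[Chapter II]{garnett}. So $\ip{B^*\Omega}{KA\Omega}=F(0)=0$ for all $B\in\cA(Y)$. Thus $KA\Omega=0$ for every local $A$, and $K=0$.

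But then $\cH\otimes\xi$ is orthogonal to every $(B\otimes1)V\psi$, contradicting minimality. So $Q_-\ge0$ for every $\n$, which means that the spectrum of $Q$ lies in $\overline V_+$. This proves Theorem 1.

\section{Conservation of energy}

I need one more standard result, due to Borchers and Araki \cite{borchers62,araki64}. Let a translation group of positive energy act on a unital $*$-algebra $\fB$ of bounded operators, and let $\Xi$ be an invariant vector that is cyclic for $\fB$. Suppose any two elements of $\fB$ commute once one is moved far enough in space. Then the commutant $\fB'$ is abelian and commutes with the translations, and $\fB'\Xi$ is dense in the space of invariant vectors. In particular, uniqueness of the vacuum makes $\fA$ irreducible.

The argument is short. For $D\in\fB'$ and $A\in\fB$, we have $\ip{D^*\Xi}{e^{itH}A\Xi}=\ip{A^*\Xi}{e^{-itH}D\Xi}$. By Liouville's theorem both sides are constant. So $D^*\Xi$ has zero energy and is invariant, and so is $D$, because $\Xi$ is separating for $\fB'$. The projection $E$ on the spatially invariant vectors therefore lies in $\fB''$. Averaging over space shows that $E\fB E$ is abelian. The same Liouville argument, applied to $\ip\Xi{AE\alpha_t(B)\Xi}$, shows that these vectors are also invariant in time. An abelian von Neumann algebra with a cyclic vector is maximal abelian, so $E\fB''E=\fB'E$, and the claims follow.

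The first two steps below hold for every causal $\Phi$ with a stable vacuum.

\medskip
(1) Lifting the initial observables. If $Y$ contains a half-space, the vectors $(B\otimes1)V\psi$ with $B\in\cA(Y)$ span a dense subspace. Indeed, if $\eta$ is orthogonal to them and $B$ is any local operator, then $\ip\eta{\tilde U(x)(B\otimes1)V\psi}$ vanishes on an open set of $x$. By Theorem 1, $\tilde U$ has positive energy, so it vanishes at $x=0$. Irreducibility and minimality give $\eta=0$.

For $A\in\cA(X)$ with $X$ bounded, follow Arveson's commutant lifting \cite[Theorem 1.3.1]{arveson} and define
\begin{equation}
\pi(A)\sum_j(B_j\otimes1)V\psi_j=\sum_j(B_j\otimes1)VA\psi_j,\qquad B_j\in\cA(Y_X).
\end{equation}
This is well defined and bounded by $\|A\|$, because $A$ and $A^*$ commute with the entries of the positive matrix $\Phi(B_i^*B_j)$. We have
\begin{equation}
\pi(A)V=VA,\qquad[\pi(A),\cA(Y_X)\otimes1]=0 .
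\label{lift}
\end{equation}
By the density just proved, $\pi(A)$ is the only operator that satisfies the first equation and commutes with $\cA(Y)\otimes1$ for some half-space $Y$. It follows that $\pi$ is independent of $X$, is a $*$-representation of $\fA$, and obeys $\pi(\alpha_x(A))=\tilde U(x)\pi(A)\tilde U(x)^*$.

\medskip
(2) The part that removes no energy. Let $\fB$ be generated by $\fA\otimes1$ and $\pi(\fA)$. By (\ref{prop}) and (\ref{lift}), any two of its elements commute after a relative translation with $|\x|\ge|x^0|+\text{const}$. The invariant vector $\tilde\Omega=V\Omega$ is cyclic, because $(B\otimes1)\pi(A)\tilde\Omega=(B\otimes1)VA\Omega$. So the Borchers--Araki theorem applies.

Since $\fA$ is irreducible, $\fB'=1\otimes\cZ$, where $\cZ$ is an abelian algebra on $\cK$. Let $E_0$ project on the subspace $\cK_0$ where $Q=0$. It commutes with $\cZ$. Both factors of $\tilde U$ have positive energy, so its invariant vectors are $\Omega\otimes\cK_0$, and $\cZ\xi_0$ is dense in $\cK_0$. Also $\xi_0$ is separating for $\cZ$. We may therefore identify
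\[
\cZ=L^\infty(\Lambda,\mu),\qquad\cK_0=L^2(\Lambda,\mu),\qquad\xi_0=1,
\]
for a standard probability space $(\Lambda,\mu)$.

For $z\in\cZ$, equation (\ref{lift}) gives
\begin{equation}
[A,V^*(B\otimes z)V]=0\quad\text{for }A\in\cA(X),\ B\in\cA(Y_X).
\label{zcausal}
\end{equation}
In particular $V^*(1\otimes z)V$ commutes with $\fA$, and so equals the number $\int z\,d\mu$. Hence $\psi\otimes z\xi_0\mapsto(1\otimes z)V\psi$ is an isometry. Following it by $1\otimes E_0$ gives a contraction on $L^2(\Lambda;\cH)$ that commutes with $L^\infty(\Lambda)$. Such an operator is a measurable family of contractions $T_\lambda$ on $\cH$. Thus
\begin{equation}
\bigl((1\otimes E_0)V\psi\bigr)(\lambda)=T_\lambda\psi,\qquad
V^*(B\otimes zE_0)V=\int z\,T_\lambda^*BT_\lambda\,d\mu .
\label{T}
\end{equation}
By (\ref{inter}), almost every $T_\lambda$ commutes with the translations. It fixes $\Omega$, and since it is a contraction, so does $T_\lambda^*$.

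\medskip
(3) Exact conservation. Now suppose that mean energy is conserved. The vacuum is the only state of zero mean energy, so it is stable. By (\ref{inter}), the mean energy lost by a state $\psi$ of bounded energy is $\ip{V\psi}{(1\otimes Q^0)V\psi}$. This vanishes and $Q^0\ge0$, so $V\cH\subset\cH\otimes\cK_0$. By minimality $\cK=\cK_0$.

The $T_\lambda$ are then isometries, and (\ref{T}) gives (\ref{random}). Since $\pi(A)$ commutes with $1\otimes\cZ$, it too is a family of operators $A_\lambda$, which are unitary if $A$ is. Equation (\ref{lift}) says that $T_\lambda A=A_\lambda T_\lambda$ and that $A_\lambda$ commutes with $\cA(Y_X)$. So $\Phi$ is a random symmetry.

\medskip
(4) Failure of localisation. We have $\Pr_\psi(S)=\operatorname{Tr}\rho_\psi F_S$, where $\rho_\psi$ is the reduced state of $V\psi$ on $\cK$. Its kernel is $\ip{T_{\lambda'}\psi}{T_\lambda\psi}$. This is unchanged by translating $\psi$, which proves (a).

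For $\psi_\x=\alpha_\x(A)C\Omega$ the kernel is
\begin{equation}
\ip{C_{\lambda'}\Omega}{\alpha_\x(A_{\lambda'}^*A_\lambda)\,C_\lambda\Omega}.
\label{kernel}
\end{equation}
As $|\x|\to\infty$, every weak limit point of $\alpha_\x(A_{\lambda'}^*A_\lambda)$ commutes with $\fA$, and so is the number $\omega(A_{\lambda'}^*A_\lambda)$. The kernels, which are bounded by one, therefore converge almost everywhere to $\omega(A_{\lambda'}^*A_\lambda)\,\omega(C_{\lambda'}^*C_\lambda)$. This is the kernel of a density matrix, being formed from the unit vectors $A_\lambda\Omega\otimes C_\lambda\Omega$. Density matrices that converge weakly to a density matrix converge in trace norm \cite[Theorem 2.21]{simon}. This gives (\ref{noloc}), and proves Theorem 2.

\medskip
Apply this to Simpson's pinhole camera. Let $C$ prepare the camera and a lamp on a timer, and let $A$ prepare the body. As in (\ref{weight}), reduction changes the relative size of two branches only through the ratio $p_1/p_2$ of their record probabilities. By (a), it makes no difference to those probabilities whether the reduction law acts before the lamp is lit or after the plate has been exposed. The absorption of any number of photons amplifies nothing. In the dark, the only dependence on the body's position is the vacuum correlation (\ref{kernel}), which by (b) dies away with distance.

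\section{Interacting fields}

Now assume (I1)--(I3), and let $\Phi$ be causal with a stable vacuum. I keep the notation of steps (1) and (2) above. The idea is simple. If one of two colliding particles could be annihilated while the other survived, the fate of the survivor would depend on whether this happened before or after the collision. Covariance in time forbids such a dependence.

I use the following facts of Haag--Ruelle theory \cite{arakibook,dg}. Take a local $A$, and a smooth function $\hat h$ of compact support in a sufficiently thin neighbourhood of one mass shell $m$. Put $A_\tau=\int h_\tau(x)\alpha_x(A)\,dx$, where $h_\tau$ has Fourier transform $e^{i\tau(p^0-\sqrt{\mathbf p^2+m^2})}\hat h(p)$. Its velocity support is the set of $\mathbf p/\sqrt{\mathbf p^2+m^2}$ with $p\in\operatorname{supp}\hat h$.

(H1) The vector $\psi=A_\tau\Omega$ is independent of $\tau$, and such vectors span a dense subspace of $\cH_1$. By the form of the spectrum, $A_\tau^*\Omega=0$, and $A_\tau^*\varphi=\ip\psi\varphi\Omega$ for $\varphi\in\cH_1$.

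(H2) $\|A_\tau\|$ grows at most polynomially. For disjoint velocity supports, $[A_\tau,B_\tau]$ and $[A_\tau,B_\tau^*]$ are \emph{negligible}: their norms fall faster than any power of $|\tau|$. This estimate uses only that $\alpha_x(A)$ and $B$ commute for $|\x|\ge|x^0|+\text{const}$, so it holds in $\fB$ as well.

(H3) For pairwise disjoint velocity supports, $A_{1\tau}\cdots A_{n\tau}\Omega$ converges as $\tau\to\mp\infty$ to the in and out states $\Psi=\psi_1\times_\ex\dots\times_\ex\psi_n$. These have the inner products of the symmetric Fock space over $\cH_1$, and span a dense subspace of it. Other products are defined by continuity.

\medskip
(1) One particle. Let $\varphi\in\cH_1$ have mass $m$. By (\ref{inter}), $V\varphi$ lies in the subspace $(P+Q)^2=m^2$. I claim that it has no component with both $P\ne0$ and $Q\ne0$.

Fix $q\ne0$ in $\overline V_+$, and let $N_q$ be the set of timelike $p$ with $(p+q)^2=m^2$. For timelike $p$, the function $g\mapsto(gp)\cdot q$ on the connected Lorentz group is analytic and not constant. So the set of $g$ with $gp\in N_q$ has Haar measure zero. By Fubini's theorem, some Lorentz image of $N_q$ is null for the spectral measure of $P$. By Lorentz covariance, $N_q$ is itself null. Integrating over the spectral measure of $Q$ proves the claim.

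Thus, for every $\varphi\in\cH_1$,
\begin{equation}
V\varphi=(1\otimes E_0)V\varphi+\Omega\otimes\eta(\varphi)
\label{one}
\end{equation}
for some vector $\eta(\varphi)$. The particle either keeps its four-momentum or disappears. Let $t_\lambda$ be the restriction of $T_\lambda$ to $\cH_1$, which $T_\lambda$ and $T_\lambda^*$ both preserve.

\medskip
(2) Several particles. Let $a_j=\int h_{j\tau}(x)\pi(\alpha_x(A_j))\,dx$, with pairwise disjoint velocity supports. By (\ref{lift}), $a_1\cdots a_n\tilde\Omega$ converges to $V\Psi$. Let $b=B_\tau\otimes1$, with $B_\tau\Omega=\chi$ and any velocity support. By (H1), (\ref{T}) and (\ref{one}),
\[
b^*\tilde\Omega=0,\qquad b^*a_j\tilde\Omega=(1\otimes\zeta_j)\tilde\Omega,\qquad\zeta_j(\lambda)=\ip\chi{t_\lambda\psi_j}.
\]
Here $\zeta_j\in\cZ$, so $1\otimes\zeta_j$ commutes with all these operators.

For $j\ne l$ the double commutator $[[b^*,a_j],a_l]$ is negligible. To see this, split the function $\hat h$ of $b$ into two smooth pieces, whose velocity supports avoid those of $a_j$ and of $a_l$ respectively. Use (H2) for the first piece, and (H2) with the Jacobi identity for the second.

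Now commute $b^*$ to the right through $a_1\cdots a_n$, and then do the same with each $[b^*,a_j]$. The result is
\begin{equation}
b^*a_1\cdots a_n\tilde\Omega=\sum_j(1\otimes\zeta_j)\prod_{l\ne j}a_l\,\tilde\Omega+\text{negligible terms}.
\label{key}
\end{equation}

Apply (\ref{key}) repeatedly in $\ip{b_1\cdots b_k(\Omega\otimes z\xi_0)}{a_1\cdots a_n\tilde\Omega}$, where the $b_i$ have pairwise disjoint velocity supports, and take the limit. For $k>n$ the result is zero because $b_i^*\tilde\Omega=0$. For $k<n$ it is zero because $T_\lambda^*\Omega=\Omega$ is orthogonal to the remaining scattering state. As $z\in\cZ$ is arbitrary, we obtain for almost all $\lambda$
\[
\ip{\chi_1\times_\ex\dots\times_\ex\chi_k}{T_\lambda\Psi}
=\delta_{kn}\sum_{\sigma\in S_n}\prod_i\ip{\chi_i}{t_\lambda\psi_{\sigma(i)}} .
\]
Using countably many states with dense span, and (I2), this says that
\begin{equation}
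T_\lambda(\psi_1\times_\ex\dots\times_\ex\psi_n)=t_\lambda\psi_1\times_\ex\dots\times_\ex t_\lambda\psi_n .
\label{second}
\end{equation}

\medskip
(3) One survivor. Consider the vector $\chi\otimes z\eta(\varphi)$, which describes one particle surviving and another lost. It equals $b(\Omega\otimes z\eta(\varphi))$ for every $\tau$. From (\ref{one}) and (\ref{T}),
\begin{gather*}
\Omega\otimes z\eta(\varphi)=(1\otimes z(1-E_0))V\varphi,\\
V^*(1\otimes z(1-E_0))V=\int z\,(1-T_\lambda^*T_\lambda)\,d\mu .
\end{gather*}
Let $\Psi_j$ be $\Psi$ with $\psi_j$ omitted. Then (\ref{key}) gives
\begin{align*}
\ip{V\Psi}{\chi\otimes z\eta(\varphi)}
&=\sum_j\ip{(1\otimes\zeta_j)V\Psi_j}{(1\otimes z(1-E_0))V\varphi}\\
&=\int z\sum_j\ip{\psi_j}{t_\lambda^*\chi}\,\ip{\Psi_j}{(1-t_\lambda^*t_\lambda)\varphi}\,d\mu\\
&=\int z\,\ip{\Psi}{t_\lambda^*\chi\times_\ex(1-t_\lambda^*t_\lambda)\varphi}\,d\mu .
\end{align*}
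The last line is the Fock inner product. By (I2), therefore,
\begin{equation}
V^*\bigl(\chi\otimes z\eta(\varphi)\bigr)=\int z\;t_\lambda^*\chi\times_\ex(1-t_\lambda^*t_\lambda)\varphi\;d\mu .
\label{survivor}
\end{equation}
The left side does not depend on whether $\ex$ is in or out. Let $z$ vary, and let $\chi$ and $\varphi$ run through countable sets with dense span. For almost every $\lambda$, and then by continuity for all $\chi,\varphi\in\cH_1$,
\begin{equation}
t_\lambda^*\chi\times_{\rm in}(1-t_\lambda^*t_\lambda)\varphi
=t_\lambda^*\chi\times_{\rm out}(1-t_\lambda^*t_\lambda)\varphi .
\end{equation}
The closures of the ranges of $t_\lambda^*$ and $1-t_\lambda^*t_\lambda$ are translation invariant. By (I3), one of them is zero. So $t_\lambda$ is either zero or an isometry.

\medskip
(4) The two alternatives. Let $z_0$ be the indicator of the set where $t_\lambda=0$. Put $z_1=1-z_0$ and $\theta=\int z_0\,d\mu$.

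Where $t_\lambda=0$, (\ref{second}) gives $T_\lambda=|\Omega\rangle\langle\Omega|$. Since $E_0\xi_0=\xi_0$, (\ref{T}) gives $V^*(B\otimes z_0)V\Omega=\theta\,\omega(B)\Omega$. For local $B$, (\ref{zcausal}) and the Reeh--Schlieder argument then give $V^*(B\otimes z_0)V=\theta\,\omega(B)1$. Normality extends this to all $B$.

Where $t_\lambda$ is an isometry, so is $T_\lambda$, by (\ref{second}). Hence $V^*(1\otimes z_1(1-E_0))V=0$, and
\[
V^*(B\otimes z_1)V=\int z_1\,T_\lambda^*BT_\lambda\,d\mu .
\]
If $\theta<1$, dividing by $1-\theta$ gives a channel that is causal, by (\ref{causal}) and the form of the $z_0$ term, and that conserves energy. By Theorem 2 it is a random symmetry. Adding the two terms gives (\ref{class}), and proves Theorem 3.

\section{Some properties of the results}

Theorem 2 shows that Simpson's three claims, of amplified localisation, relativity and conservation of energy, cannot all hold in any version of his theory whose averaged evolution is a channel. His argument was that each branch conserves energy. But the number operators that define the branches do not commute with the part of the Hamiltonian responsible for absorption, so selecting a branch can change the energy. The theorem shows that no other choice of basis or trigger repairs this.

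Theorem 2 also turns the claim of Banks, Susskind and Peskin into a classification. It needs no master equation and no locality of the reduction operators, and it assumes only that the mean of the energy is conserved. It therefore covers relational laws of the kind considered by Oppenheim and Reznik \cite{or}, which may create correlations at any distance, whenever they are exactly causal and exactly conserving. Matsumura \cite{matsumura} obtained unitarity for a single spinless particle, assuming Poincar\'e symmetry and conservation of the Poincar\'e generators.

Myrvold applies the Reeh--Schlieder theorem to reduction operators belonging to a bounded region. No such operators are assumed here, and the example of Section 3 shows that his conclusion fails under my hypotheses when the field is free. Theorem 3 uses scattering in their place. Auxiliary fields are not required to obey a spectrum condition. Theorem 1 shows that the part of them which actually records anything carries a translation group of positive energy regardless.

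Two parts of the argument have ancestors in the theory of unitary symmetries. Landau and Wichmann \cite{lw} showed that local internal symmetries commute with translations, and Coleman and Mandula \cite{cm} used scattering to restrict symmetries. Vacuum-preserving completely positive maps on conformal nets are studied in \cite{bdg}, where covariance is part of the definition and the maps need not act on all operators on $\cH$.

The results have limits. They concern exact causality and exact stability, and give no lower bound on how much a successful theory must disturb the vacuum. They assume that the state remains in $\cH$, and that auxiliary systems start uncorrelated with it. Theorem 3 assumes a mass gap and a complete set of particles in the vacuum sector. It therefore does not cover electrodynamics, although Theorems 1 and 2 apply to its vacuum sector if the basic axioms hold there. The law of Section 3 uses a preferred time, even though it permits no superluminal signal.

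Some relativistic models lie outside the hypotheses. Tumulka's \cite{tumulka} has a fixed number of particles and is not a local field theory. Piccione's \cite{piccione} keeps the vacuum stable by giving up positivity of the evolution. Theorem 3 shows that, for interacting massive fields, some departure of this order is unavoidable.

\section{Empirical tests}

The most sensitive tests of reduction theories look for heating, diffusion of momentum, or spontaneous radiation \cite{dfb}. In a causal theory with a stable vacuum, Theorem 1 restricts all three. The initial and final four-momenta are $p+q$ and $p$, with $p,q\in\overline V_+$, and
\[
(p+q)^2-p^2=2p\cdot q+q^2\ge0 .
\]
So neither the energy nor the invariant mass of an isolated system can rise, and a system below the threshold for excitation or radiation is never lifted over it. For timelike $p$, equality requires $q=0$. A massive particle that survives with its mass unchanged receives no kick at all.

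A confirmed observation of fundamental heating would therefore show, within the assumptions made here, either that empty space is being excited too or that signals can be sent arbitrarily far in a finite time. The theory of Section 3 has the opposite signature. It predicts that light in empty space is dimmed by a factor $e^{-\gamma t}$, independent of frequency, with no blurring or change of colour.

\section{Conclusion}

Simpson's intuition was that the operators which change the number of quanta are the natural place to attach a reduction law in field theory. Part of that intuition is a theorem. A causal reduction law that leaves the vacuum alone can act only by lowering, and for free light such a law localises bodies through their illumination, with the Born probabilities.

The price is the energy that is removed. If none is removed, the law is a random symmetry and amplifies nothing. If the field is massive and interacting, none can be removed without removing everything. For such fields, a completely positive reduction law that localises bodies and does not signal must disturb the vacuum.

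\end{document}
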